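\documentclass[aps, prb, reprint]{revtex4-2}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathbb E}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\pc}{\mathsf c}

\begin{document}
\title{Undamped waves on a tower of quantum scars at arbitrarily strong disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disorder can be added to a scarred spin chain without disturbing its tower of scar states. Numerical studies of short chains find that the remaining spectrum then localizes partially, but the behavior in the thermodynamic limit has been unknown. Here, we determine the exact long-wavelength dynamics on top of the scar states in the disordered chain of Iversen and Nielsen. We prove that, in a scar state with any density $0<\nu<1/2$ of up spins, magnetization fluctuations obey the free Schr\"odinger equation in the scaling limit. Their dispersion is $-2\lambda^2q^2/[\Delta(1-\nu)^2]$, where $\lambda$ is the spin-flip amplitude and $\Delta\neq0$ the field. It does not depend on the disorder strength $W$. Consequently, the chain has no logarithmic light cone at any $W$. We show that the same obstruction applies to every Hamiltonian hosting this tower once arbitrarily weak random exchange terms, which preserve the scars, are included. Finally, we prove that disorder stabilizes revivals in a chain of length $L$ for a time at least of order $W/(\lambda L)^2$.
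\end{abstract}

\maketitle

\section{Introduction}
Generic isolated quantum systems relax to thermal equilibrium, and the eigenstate thermalization hypothesis traces this back to their individual eigenstates \cite{Deutsch, Srednicki}. Two exceptions have received particular attention.

The first is many-body localization (MBL) \cite{Basko, Oganesyan}. A fully localized system has a complete set of quasi-local integrals of motion (LIOMs) \cite{Serbyn, Huse}. When these are exponentially localized on average, operators spread only within a logarithmic light cone \cite{Kim}.

The second is quantum many-body scarring, where a few non-thermal eigenstates lie in the bulk of a thermal spectrum \cite{Moudgalya, Turner}. Several models have exact towers of equally spaced scar states, among them the spin-$1/2$ chain of Iadecola and Schecter \cite{IS, Mark}. Recent theorems restrict the spectra and the form of local Hamiltonians with such towers \cite{ODea, Omiya}. Slowly modulated versions of scar states are known to be long-lived \cite{Gotta} and have been interpreted as Goldstone-like modes \cite{Ren}. The associated transport has been studied numerically in a clean spin-$1$ chain \cite{Morettini}.

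Iversen and Nielsen combined the two phenomena \cite{IN}. They found random terms that preserve the tower of Ref.~\cite{IS}. For chains of up to $16$ spins, they observed Poisson statistics and area-law entanglement at strong disorder, as well as enhanced revivals. They called the localization partial because the disorder does not distinguish all product states. Related constructions appear in Refs.~\cite{Srivatsa, Chen, IBN}. The evidence for localization in these works comes from small systems, and Ref.~\cite{IBN} leaves open whether disordered models with scars are MBL in the thermodynamic limit.

In this work, we answer this question for the chain of Ref.~\cite{IN}, taking a logarithmic light cone as a necessary condition for full MBL. The answer is negative at every disorder strength. It follows from our main result, an exact scaling limit for the magnetization correlations in the scar states at finite density. Long waves propagate without damping, and their dispersion is independent of the disorder strength. We also show that full MBL fails for generic Hamiltonians with the same tower, and we prove a bound on the lifetime of the revivals observed in Ref.~\cite{IN}.

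Our proofs borrow three ideas. Long waves in random harmonic chains see only the mean mass \cite{Matsuda, BHO}, and harmonic coordinates homogenize classical lattice gases with random bonds \cite{Goncalves}. The Boltzmann--Gibbs principle replaces local observables by conserved densities in stochastic dynamics \cite{Brox}. Spectral averaging is a standard tool for random Schr\"odinger operators \cite{SimonWolff, CombesHislop}. The new steps are an exact cancellation of the disorder in the interacting quantum chain, and the use of spectral averaging to prove a Boltzmann--Gibbs principle for its unitary dynamics.

In Sec.~\ref{sec:model}, we review the model and state the identities that we need. In Sec.~\ref{sec:waves}, we derive the scaling limit. In Sec.~\ref{sec:nombl}, we rule out full MBL for this model and for its generalizations. In Sec.~\ref{sec:revivals}, we bound the decay of revivals. Section~\ref{sec:conclusion} concludes, and the appendices contain the remaining proofs.

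\section{Model}\label{sec:model}
\subsection{Model by Iversen and Nielsen}
We consider $L\geq8$ spins on a ring, with $L$ even. Let $p_j=(1+\sigma_j^z)/2$ project onto spin up, and let $P_j=p_jp_{j+1}$ project onto a pair of up spins. The Hamiltonian of Ref.~\cite{IN} is
\begin{align}\label{eq:H}
H=\sum_j\Big[&\lambda(\sigma_j^x-\sigma_{j-1}^z\sigma_j^x\sigma_{j+1}^z)+\Delta\sigma_j^z\nonumber\\
&+J\sigma_j^z\sigma_{j+1}^z+d_j(4P_j-1)\Big].
\end{align}
The $d_j$ are independent and uniform on $[-W,W]$, and $\E$ denotes the average over them. We assume $\lambda\neq0$ and $W>0$ throughout.

The operator $N=\sum_j(p_j-P_j)$ is half the number of domain walls and is conserved. We separate it from the Hamiltonian by writing $H=E_0+\omega N+K$. Here $E_0=(J-\Delta)L-\sum_jd_j$, $\omega=2\Delta-4J$ and
\begin{gather}
K=g\sum_jT_j+\sum_j\varepsilon_jP_j,\label{eq:K}\\
T_j=(1-p_{j-1})\sigma_j^xp_{j+1}+p_j\sigma_{j+1}^x(1-p_{j+2}),
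\end{gather}
with $g=2\lambda$ and $\varepsilon_j=2\Delta+4d_j$. The operator $T_j$ creates or removes the pair on sites $j,j+1$. It commutes with $P_i$ for $i\neq j$. It connects $\uparrow\uparrow$ on these two sites to at most two other configurations, so $\|T_j\|\leq\sqrt2$.

We call a configuration \emph{allowed} if it has no pairs. The normalized scar states are
\begin{align}\label{eq:scars}
\ket{\mathcal S_n}\propto\sum_A\prod_{j\in A}(-1)^j\sigma_j^+\ket{\downarrow\downarrow\ldots\downarrow},
\end{align}
where $A$ runs over the sets of $n$ mutually non-adjacent sites. Their energies are $E_0+n\omega$. We abbreviate $S=\ket{\mathcal S_n}$ and often write vectors without kets.

\subsection{Excitations of the scar states}
On the sites $j-1,\ldots,j+2$, we introduce the patterns
\begin{align}
\pa={\downarrow\uparrow\downarrow\downarrow},\qquad
\pb={\downarrow\downarrow\uparrow\downarrow},\qquad
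\pc={\downarrow\uparrow\uparrow\downarrow},
\end{align}
and define
\begin{align}
w_j&=\big(\ket\pc\bra\pa\big)_jS,\qquad \tilde w_j=T_{j+1}w_j,\\
u_j&=\big(\ket\pa\bra\pa-\ket\pb\bra\pb\big)_jS,\\
m_j&=p_j+p_{j-1}p_{j+1}.
\end{align}
The vector $w_j$ has only the pair $P_j$, while $\tilde w_j$ has exactly the pairs $P_j$ and $P_{j+1}$. These vectors are therefore mutually orthogonal. They have norm at most one and do not depend on the disorder.

\begin{lemma}\label{lem:id}
For every $j$ and all coefficients $f_j$, we have $T_jS=KS=0$ and
\begin{gather}
K\sum_jf_jp_jS=g\sum_j(f_j-f_{j+1})w_j,\label{eq:id1}\\
Kw_j=\varepsilon_jw_j+gu_j+g(\tilde w_j-\tilde w_{j-1}),\label{eq:id2}\\
u_j=(m_j-m_{j+1})S.\label{eq:id3}
\end{gather}
\end{lemma}
The proof is given in Appendix~\ref{app:id}. The essential feature is that, apart from $\varepsilon_jw_j$, the right-hand side of Eq.~\eqref{eq:id2} is a lattice gradient. Without disorder, this makes $\sum_jw_j$ an exact eigenstate, of the kind found in Ref.~\cite{Mark}.

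\subsection{Thermodynamic limit}\label{sec:limit}
We take $L\to\infty$ with $n/L\to\nu\in(0,1/2)$ and set $s=\nu/(1-\nu)$. In the state $S$, all allowed configurations with $n$ up spins are equally likely. There are $\frac{L}{L-n}\binom{L-n}{n}$ of them. Fix an allowed pattern on $l$ consecutive sites, with $k$ up spins and with both end spins down. It has $\binom{L-l-n+k+1}{n-k}$ completions, so its probability tends to
\begin{align}
(1-\nu)\,s^k(1-s)^{l-1-2k}.
\end{align}
These limits determine the distribution on any fixed interval. It is the stationary Markov chain in which $\uparrow$ is always followed by $\downarrow$, and $\downarrow$ is followed by $\uparrow$ with probability $s$.

The second eigenvalue of this chain is $-s$, so correlations of local functions decay exponentially. In particular, $\operatorname{Cov}(p_0,p_x)=\nu(1-\nu)(-s)^{|x|}$, which sums over $x$ to
\begin{align}
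\chi=\nu(1-\nu)(1-2\nu).
\end{align}
Let $v[f]=\sum_jf_j(p_j-\nu)S$ and $\|f\|^2=\sum_j|f_j|^2$. For any fixed interval and all sufficiently large $L$, every $f$ supported in the interval obeys
\begin{align}\label{eq:static}
\|v[f]\|\leq C\|f\|,\qquad
\Big\|\sum_j(f_j-f_{j-1})m_jS\Big\|\leq C\|\nabla f\|.
\end{align}
Here $(\nabla f)_j=f_j-f_{j-1}$, and $C$ depends only on $\nu$. The second bound uses $\sum_j(\nabla f)_j=0$ to subtract the mean of $m_j$.

\section{Undamped waves at arbitrary disorder}\label{sec:waves}
\subsection{Scaling limit}
We label the sites by $-L/2<j\leq L/2$. For a piecewise continuous function $\varphi$ with compact support, the magnetization fluctuation on the length scale $r$ is
\begin{align}
M_r[\varphi]=r^{-1/2}\sum_j\varphi(j/r)\,(p_j-\nu).
\end{align}
We write $O(t)=e^{iHt}Oe^{-iHt}$ and $\hat\varphi(q)=\int\varphi(x)e^{-iqx}dx$. For two real profiles, we study
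\begin{align}
\mathcal C_r(t)=\bra{\mathcal S_n}M_r[\varphi_1](r^2t)\,M_r[\varphi_2]\ket{\mathcal S_n}.
\end{align}

\begin{theorem}\label{thm:main}
Let $\Delta\neq0$, $W>0$ and $n/L\to\nu\in(0,1/2)$. For every real $t$,
\begin{align}
\lim_{r\to\infty}\limsup_{L\to\infty}\E\,\big|\mathcal C_r(t)-\mathcal C(t)\big|=0,
\end{align}
where
\begin{gather}
\mathcal C(t)=\chi\int\frac{dq}{2\pi}\,\hat\varphi_1(q)^*\hat\varphi_2(q)\,e^{i\beta q^2t},\label{eq:limit}\\
\beta=\frac{2\lambda^2}{\Delta(1-\nu)^2}.\label{eq:beta}
\end{gather}
\end{theorem}

A long wave with wave number $q$ thus has energy $-\beta q^2$ relative to the scar state. It carries the entire spectral weight and is undamped on the time scale $q^{-2}$. Since the absolute value is taken before the average, the statement holds for typical disorder realizations. For $\lambda=\Delta=1$ and $\nu=1/4$, the case mainly studied in Ref.~\cite{IN}, we find $\beta=32/9$ at every $W$.

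We now prove the theorem. Let $v_r[\varphi]=M_r[\varphi]S$. This vector lies in the sector $N=n$, so
\begin{align}\label{eq:CK}
\mathcal C_r(t)=\bra{v_r[\varphi_1]}e^{-ir^2Kt}\ket{v_r[\varphi_2]}.
\end{align}
Fix a non-real $z$ and set $G=(r^2K-z)^{-1}$. Then $\|G\|\leq1/|\im z|$. For random vectors or numbers, we write $x\approx y$ if
\begin{align}
\lim_{r\to\infty}\limsup_{L\to\infty}\operatorname{Prob}\big(\|x-y\|>\delta\big)=0
\end{align}
for all $\delta>0$. We write $O_P(r^a)$ for a quantity that is bounded in probability after division by $r^a$. Constants never depend on $r$ or $L$.

The central claim is that every smooth $\varphi$ with compact support satisfies
\begin{align}\label{eq:central}
G\,v_r[\beta\varphi''-z\varphi]\approx v_r[\varphi].
\end{align}
By linearity, it suffices to prove this for real $\varphi$.

\subsection{Cancellation of the disorder}
A smooth profile is not an approximate eigenstate at the required accuracy, so we correct it. Choose a smooth real $\psi$ with compact support and $\int\psi=1$. Define
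\begin{gather}
\theta_j^\varphi=\frac{g}{2\Delta\sqrt r}\Big[\varphi\Big(\frac jr\Big)-\varphi\Big(\frac{j+1}r\Big)\Big],\qquad
\theta_j^0=\psi\Big(\frac jr\Big),\\
\theta_j=\theta_j^\varphi+\mu\theta_j^0,\qquad
\mu=-\frac{\sum_j\varepsilon_j\theta_j^\varphi}{\sum_j\varepsilon_j\theta_j^0}.
\end{gather}
The $\theta_j^\varphi$ are $O(r^{-3/2})$, live on $O(r)$ sites and sum to zero. The numerator of $\mu$ therefore has mean zero and variance $O(r^{-2})$. The denominator divided by $r$ tends to $2\Delta$ in probability. Hence $\mu=O_P(r^{-2})$.

We introduce the corrected profile and the corrected state
\begin{align}
f_j=-\frac1g\sum_{i<j}\varepsilon_i\theta_i,\qquad
\Psi=v[f]-\sum_j\theta_jw_j.
\end{align}
The choice of $\mu$ ensures $\sum_j\varepsilon_j\theta_j=0$. Thus $f$ vanishes outside a non-random interval of $O(r)$ sites. Moreover,
\begin{align}
f_j-\frac{\varphi(j/r)}{\sqrt r}
=-\frac1g\sum_{i<j}(\varepsilon_i-2\Delta)\theta_i^\varphi-\frac\mu g\sum_{i<j}\varepsilon_i\theta_i^0.
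\end{align}
The first sum has second moment $O(r^{-2})$, and the second term is at most $Cr|\mu|$. The left-hand side therefore has norm $O_P(r^{-1/2})$. Also, $\|\sum_j\theta_jw_j\|\leq\|\theta\|=O_P(r^{-1})$. Equation~\eqref{eq:static} now gives
\begin{align}\label{eq:close}
\Psi\approx v_r[\varphi].
\end{align}

Since $g(f_j-f_{j+1})=\varepsilon_j\theta_j$, Eq.~\eqref{eq:id1} yields $Kv[f]=\sum_j\varepsilon_j\theta_jw_j$. This cancels the term $\varepsilon_jw_j$ of Eq.~\eqref{eq:id2} exactly. Using Eq.~\eqref{eq:id3} and summing by parts, we obtain
\begin{align}\label{eq:cancel}
K\Psi=-g\sum_j(\theta_j-\theta_{j-1})\,(m_jS-\tilde w_{j-1}).
\end{align}
The disorder enters the right-hand side only through $\mu$. By Eq.~\eqref{eq:static} and the orthogonality of the $\tilde w_j$, the part of $r^2K\Psi$ proportional to $\mu$ has norm at most $Cr^2|\mu|\,\|\nabla\theta^0\|=O_P(r^{-1/2})$. We are left with
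\begin{gather}
r^2K\Psi\approx\frac{g^2}{2\Delta}\sum_jh_j\,(m_jS-\tilde w_{j-1}),\label{eq:KPsi}\\
h_j=r^{3/2}\Big[\varphi\Big(\frac{j+1}r\Big)-2\varphi\Big(\frac jr\Big)+\varphi\Big(\frac{j-1}r\Big)\Big].
\end{gather}
The $h_j$ are non-random, live on $O(r)$ sites and satisfy
\begin{align}\label{eq:h}
\sum_jh_j=0,\quad|h_j|\leq Cr^{-1/2},\quad|h_j-h_{j+1}|\leq Cr^{-3/2}.
\end{align}
Taylor expansion and Eq.~\eqref{eq:static} show that $v[h]\approx v_r[\varphi'']$.

\subsection{Closing the equation of motion}
The right-hand side of Eq.~\eqref{eq:KPsi} is of order one and is not a magnetization wave. We show that its unwanted parts have negligible spectral weight at frequencies of order $r^{-2}$. The tool is the following form of spectral averaging \cite{SimonWolff, CombesHislop}, whose proof we recall in Appendix~\ref{app:avg}.

\begin{lemma}\label{lem:avg}
Let $A$ be a Hermitian matrix, $P$ an orthogonal projector and $\phi=P\phi$ a vector. If the random variable $\varepsilon$ has a density bounded by $\rho$, then for non-real $\zeta$,
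\begin{align}
\E\,\|(A+\varepsilon P-\zeta)^{-1}\phi\|^2\leq\frac{\pi\rho}{|\im\zeta|}\|\phi\|^2.
\end{align}
\end{lemma}

The bound does not involve the dimension of the Hilbert space, which makes it useful at finite density. We apply it to a single $\varepsilon_j$ with the other couplings fixed, so that $\rho=1/(8W)$. Taking $\zeta=z/r^2$, we find for every non-random $\phi=P_j\phi$
\begin{align}\label{eq:pair}
\big(\E\|G\phi\|^2\big)^{1/2}\leq C\|\phi\|/r.
\end{align}
Since $\sum_j|h_j|=O(r^{1/2})$, the triangle inequality gives
\begin{align}\label{eq:wnull}
G\sum_jh_j\tilde w_{j-1}\approx0.
\end{align}
The term with $m_j$ contains no pairs, so Eq.~\eqref{eq:pair} does not apply to it directly. It is handled by a quantum version of the Boltzmann--Gibbs principle, proved in Appendix~\ref{app:bg}.

\begin{lemma}\label{lem:bg}
If non-random real coefficients $h_j$ live on an interval of $O(r)$ sites and obey Eq.~\eqref{eq:h}, then
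\begin{align}
G\sum_jh_jm_jS\approx(1-\nu)^{-2}\,G\,v[h].
\end{align}
\end{lemma}

Equations~\eqref{eq:KPsi} and \eqref{eq:wnull} together with Lemma~\ref{lem:bg} give $Gr^2K\Psi\approx\beta Gv_r[\varphi'']$, because $\beta=g^2/[2\Delta(1-\nu)^2]$. On the other hand, $Gr^2K\Psi=\Psi+zG\Psi$. Inserting Eq.~\eqref{eq:close} proves Eq.~\eqref{eq:central}.

\subsection{Time evolution}
It remains to pass from resolvents to dynamics. The summable covariance of Sec.~\ref{sec:limit} implies, for piecewise continuous complex profiles with compact support,
\begin{align}\label{eq:gram}
\lim_{r\to\infty}\lim_{L\to\infty}\langle v_r[\varphi]|v_r[\varphi']\rangle=\chi\int\varphi^*\varphi'.
\end{align}
In this equation $\varphi'$ denotes a second profile.

Fix such a profile $\varphi$ and $\delta>0$. Smooth functions with compact support form a core for $\partial_x^2$. Hence one of them, $\phi$, satisfies $\|(\beta\partial_x^2-z)\phi-\varphi\|_{L^2}\leq\delta$. By Eqs.~\eqref{eq:central} and \eqref{eq:gram}, $Gv_r[\varphi]$ is within $\sqrt\chi\,\delta/|\im z|$ of $v_r[\phi]$, up to terms $\approx0$. Likewise, $\phi$ is within $\delta/|\im z|$ of $(\beta\partial_x^2-z)^{-1}\varphi$. As $\delta$ is arbitrary,
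\begin{align}\label{eq:spec}
\bra{v_r[\varphi]}F(r^2K)\ket{v_r[\varphi]}\approx\chi\int\frac{dq}{2\pi}|\hat\varphi(q)|^2F(-\beta q^2)
\end{align}
holds for $F(E)=(E-z)^{-1}$ with any non-real $z$.

Linear combinations of these functions are uniformly dense among the continuous functions that vanish at infinity. Equation~\eqref{eq:spec} therefore holds for all such $F$. It also holds for $F=1$, by Eq.~\eqref{eq:gram}.

Now let $F$ be bounded and continuous, and let $0\leq\kappa\leq1$ be a continuous cutoff with compact support. Equation~\eqref{eq:spec} holds for $F\kappa$ and for $1-\kappa$. The contribution of $F(1-\kappa)$ is bounded by $\|F\|_\infty$ times that of $1-\kappa$, whose limit is arbitrarily small for a wide cutoff. Thus Eq.~\eqref{eq:spec} holds for $F$.

Taking $F(E)=e^{-iEt}$ and polarizing, we get $\mathcal C_r(t)\approx\mathcal C(t)$ from Eq.~\eqref{eq:CK}. Equation~\eqref{eq:static} bounds $|\mathcal C_r(t)|$ independently of the disorder, so the convergence also holds in mean. This completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

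The proof suggests why these waves were not seen numerically. It replaces a sum of $r$ couplings $\varepsilon_j$ by its mean, with a relative error of order $2W/(|\Delta|\sqrt{3r})$. For $W=6$ and $\Delta=1$, this error falls below one only near $r=48$, three times the largest size studied in Ref.~\cite{IN}. This is an estimate of the crossover and not a rigorous bound.

\section{Absence of full many-body localization}\label{sec:nombl}
\subsection{Light cone}
Consider a bound on single-site operators of unit norm of the form
\begin{align}\label{eq:cone}
\E\,\|[A_j(t),B_k]\|\leq(1+|t|)^\gamma\,\Phi(|j-k|).
\end{align}
Here $|j-k|$ is the distance on the ring, $\gamma$ and $\Phi$ are independent of $L$, and $\Phi$ decays faster than every power. For exponential $\Phi$, this is the logarithmic light cone obtained from LIOMs in Ref.~\cite{Kim}. The more general form allows for slower tails caused by rare regions.

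\begin{corollary}\label{cor}
Let $\Delta\neq0$ and $W>0$. There is $c>0$ such that, for all large $r$ and all sufficiently large $L$, two sites with $|j-k|\geq r$ satisfy
\begin{align}
\E\,\|[p_j(r^2),p_k]\|\geq c/r.
\end{align}
In particular, no bound of the form \eqref{eq:cone} holds.
\end{corollary}
\begin{proof}
The expectation value of $[M_r[\varphi_1](r^2),M_r[\varphi_2]]$ in $S$ is $2i\im\mathcal C_r(1)$. In position space,
\begin{align}
\mathcal C(1)=\frac{\chi e^{i\pi\operatorname{sgn}(\beta)/4}}{\sqrt{4\pi|\beta|}}\iint\varphi_1(x)\varphi_2(y)\,e^{-i(x-y)^2/4\beta}\,dx\,dy.
\end{align}
The imaginary part of the kernel vanishes only at isolated values of $x-y$. We can thus choose narrow non-negative profiles, with supports a distance at least one apart, for which $\im\mathcal C(1)\neq0$. The commutator is a sum of $O(r^2)$ terms $[p_j(r^2),p_k]$ with coefficients $O(1/r)$. By Theorem~\ref{thm:main}, one of them has average norm at least $c/r$. Equation~\eqref{eq:cone} would bound this norm by a quantity decaying faster than every power of $r$.
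\end{proof}

The spreading also erases memory. Let $\varphi_1=\varphi_2$ be the indicator function of $[0,1]$. Then $\mathcal C(0)=\chi$, while $\mathcal C(t)\to0$ as $t\to\infty$ by the Riemann--Lebesgue lemma. The magnetization of an interval of $r$ sites therefore decorrelates in a time of order $r^2/|\beta|$, however strong the disorder is.

\subsection{Generalized models}
One may hope to reach full MBL by choosing a different Hamiltonian with the same tower. We show that this requires fine-tuning. The four-site exchange projector
\begin{align}
R_j=\tfrac12\big[(\ket\pa+\ket\pb)(\bra\pa+\bra\pb)\big]_j
\end{align}
annihilates every scar state. It may thus be added with a random coefficient to any Hamiltonian hosting the tower.

\begin{theorem}\label{thm:general}
Consider either of the following Hamiltonians.

(a) Equation~\eqref{eq:H}, with any $\Delta$ including zero.

(b) $H'+\sum_ja_jR_j$, where $H'$ is any Hermitian operator with $\ket{\mathcal S_0}$ and $\ket{\mathcal S_1}$ as eigenstates. The operator $H'$ may be random. The $a_j$ are independent of each other and of $H'$, and have densities bounded by $\rho$.

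For every integer $1\leq r\leq L/6$, there is a site $j$ with
\begin{align}\label{eq:general}
\sum_{k:\,|j-k|>r}\int_{-\infty}^\infty\frac{dt}{2\tau}\,e^{-|t|/\tau}\,\E\,\|[\sigma_j^-(t),\sigma_k^+]\|\geq\frac14
\end{align}
at $\tau=Cr^3$. In case (a), $C$ depends only on $\lambda$, $\Delta$ and $W$. In case (b), one may take $C=648\pi\rho$.
\end{theorem}

Appendix~\ref{app:general} contains the proof. Under Eq.~\eqref{eq:cone}, the left-hand side of Eq.~\eqref{eq:general} would be at most a constant times $r^{3\gamma}\sum_{x>r}\Phi(x)$, which tends to zero. None of these models therefore has a logarithmic light cone.

In case (b), no conservation law is assumed. The disorder in $H'$ may be arbitrarily strong and the $a_j$ arbitrarily weak. Some genericity assumption is needed, since Eq.~\eqref{eq:H} with $\lambda=0$ is diagonal and has no spreading.

\section{Disorder stabilization of scar revivals}\label{sec:revivals}
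Reference~\cite{IN} observed that strong disorder prolongs the revivals of states without pairs. It also observed new revivals for states in which the pairs sit at fixed positions. Both effects follow from Lemma~\ref{lem:avg}.

\begin{theorem}\label{thm:revivals}
Let $\ket\psi$ be normalized, independent of the disorder and a joint eigenvector of all $P_j$. It may be any superposition of different domain wall numbers. Suppose $\omega\neq0$. At the revival times $t=2\pi k/|\omega|$, $k=1,2,\ldots$,
\begin{align}\label{eq:revivals}
\E\,|\bra\psi e^{-iHt}\ket\psi|^2\geq1-\frac{5\pi\lambda^2L^2t}{W}.
\end{align}
\end{theorem}
\begin{proof}
Let $P_j\psi=b_j\psi$ with $b_j\in\{0,1\}$, and set
\begin{align}
K'=g\sum_jT_j+\sum_j\varepsilon_j(P_j-b_j).
\end{align}
At the revival times, $e^{-iHt}$ equals $e^{-iK't}$ up to a global phase. The infidelity is thus at most $\|(e^{-iK't}-1)\psi\|^2$. The inequality $2(1-\cos x)\leq5x^2/(1+x^2)$ bounds this by
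\begin{align}
5\,\|(K'-i/t)^{-1}K'\psi\|^2,\qquad K'\psi=g\sum_jT_j\psi.
\end{align}
Up to a sign, $P_j-b_j$ is the projector $P_j$ or $1-P_j$. Since $T_j$ changes the value of $P_j$, the vector $T_j\psi$ lies in the range of this projector. Lemma~\ref{lem:avg} and $\|T_j\psi\|^2\leq2$ give
\begin{align}
\E\,\|(K'-i/t)^{-1}T_j\psi\|^2\leq\frac{\pi t}{4W}.
\end{align}
The triangle inequality over the $L$ terms, with $g=2\lambda$, yields Eq.~\eqref{eq:revivals}.
\end{proof}

At fixed size, the number of high-fidelity revivals thus grows at least linearly with $W$. The required disorder strength is polynomial in $L$. This is consistent with Theorem~\ref{thm:main}, because the limits $W\to\infty$ and $L\to\infty$ do not commute. Strong disorder slows the dynamics of a short chain, but drops out of the dynamics of sufficiently long waves.

\section{Conclusion}\label{sec:conclusion}
We determined the long-wavelength dynamics on top of the scar tower in the disordered chain of Ref.~\cite{IN}. At every density $0<\nu<1/2$ and for $\Delta\neq0$, magnetization waves propagate freely with the dispersion fixed by Eq.~\eqref{eq:beta}. The result holds at any disorder strength and involves no expansion in $\lambda/W$.

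As a consequence, the model has no logarithmic light cone. The same is true for any Hamiltonian with this tower after adding arbitrarily weak random exchange terms. In this sense, the partial localization found in Ref.~\cite{IN} cannot be upgraded to full MBL without fine-tuning. The stabilization of revivals by disorder is nevertheless a rigorous property of finite chains.

Our results on spreading concern excitations of the scar states and operator norms. They do not decide whether typical states, which contain a finite density of pairs, remain localized in the thermodynamic limit. We also leave open the damping of the waves beyond the time scale $q^{-2}$, and the scaling limit at $\Delta=0$.

\appendix
\section{Proof of Lemma~\ref{lem:id}}\label{app:id}
On allowed configurations, $T_j$ acts as $[\ket\pc(\bra\pa+\bra\pb)]_j$. The patterns $\pa$ and $\pb$ admit the same completions, and they enter Eq.~\eqref{eq:scars} with opposite signs. Hence $\bra\pb_jS=-\bra\pa_jS$, and $T_jS=0$. Since also $P_jS=0$, we have $KS=0$.

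For any fixed completion, the value of $\sum_if_ip_i$ on $\pa$ exceeds its value on $\pb$ by $f_j-f_{j+1}$. Therefore $T_j\sum_if_ip_iS=(f_j-f_{j+1})w_j$, which proves Eq.~\eqref{eq:id1}.

For Eq.~\eqref{eq:id2}, we evaluate $T_iw_j$ for each $i$. First,
\begin{align}
T_jw_j=\big[(\ket\pa+\ket\pb)\bra\pa\big]_jS=u_j.
\end{align}
Next, on the sites $j-1,\ldots,j+3$,
\begin{align}
T_{j+1}w_j&=\ket{\downarrow\uparrow\uparrow\uparrow\downarrow}\bra{\downarrow\uparrow\downarrow\downarrow\downarrow}S,\\
T_jw_{j+1}&=\ket{\downarrow\uparrow\uparrow\uparrow\downarrow}\bra{\downarrow\downarrow\uparrow\downarrow\downarrow}S.
\end{align}
These vectors are opposite, so $T_{j-1}w_j=-\tilde w_{j-1}$. The projectors in $T_{j\pm2}$ annihilate the pattern $\pc$. For $|i-j|\geq3$, $T_i$ commutes with $(\ket\pc\bra\pa)_j$ and annihilates $S$. Finally, $\sum_i\varepsilon_iP_iw_j=\varepsilon_jw_j$. Adding these contributions gives Eq.~\eqref{eq:id2}.

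On allowed configurations, the projectors onto $\pa$ and $\pb$ equal $p_j(1-p_{j+2})$ and $(1-p_{j-1})p_{j+1}$. Their difference is $m_j-m_{j+1}$, which proves Eq.~\eqref{eq:id3}.

\section{Proof of Lemma~\ref{lem:avg}}\label{app:avg}
By changing the signs of $A$, $\varepsilon$ and $\zeta$, we may assume $\im\zeta>0$. On the range of $P$, the matrix $B=P(A-\zeta)^{-1}P$ has positive definite imaginary part. Hence $B^{-1}$ exists and has negative definite imaginary part. The resolvent identity gives $P(A+\varepsilon P-\zeta)^{-1}P=(B^{-1}+\varepsilon)^{-1}$ on this range. Thus
\begin{align}\label{eq:ward}
\im\zeta\,\|(A+\varepsilon P-\zeta)^{-1}\phi\|^2=\im\bra\phi(B^{-1}+\varepsilon)^{-1}\ket\phi.
\end{align}
As a function of $\varepsilon$, the matrix element is analytic in the closed lower half-plane. At infinity it equals $\|\phi\|^2/\varepsilon+O(|\varepsilon|^{-2})$. Closing the contour there shows that Eq.~\eqref{eq:ward} integrates to $\pi\|\phi\|^2$ over the real line. The integrand is non-negative, so its average is at most $\pi\rho\|\phi\|^2$.

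\section{Proof of Lemma~\ref{lem:bg}}\label{app:bg}
Take an allowed configuration with $p_{x-1}=0$. Cut the sites $x,x+1,\ldots$ into consecutive blocks of the forms $\downarrow$ and $\uparrow\downarrow$, numbered $k=0,1,\ldots$. Let $\xi_k=1$ if block $k$ is $\uparrow\downarrow$, and $\xi_k=0$ otherwise. In the limiting Markov chain, given $p_{x-1}=0$, the $\xi_k$ are independent with mean $s$. For $k\geq1$, define the local diagonal operator
\begin{align}
B_x^{(k)}=(1-p_{x-1})(\xi_0-s)(\xi_k-s).
\end{align}
We relate $m_x$ to $B_x^{(1)}$, show that $k$ can be changed freely under $G$, and then average over $k$.

\emph{Step 1.} Checking the three cases $(p_{x-1},p_x)=(1,0)$, $(0,1)$ and $(0,0)$ shows that, on allowed configurations,
\begin{align}
B_x^{(1)}={}&(1-s)p_xp_{x+2}+sp_{x-1}p_{x+1}\nonumber\\
&-sp_x-sp_{x+1}+s^2(1-p_{x-1}).
\end{align}
Multiply by $h_x$ and sum over $x$. The constant drops out because $\sum_xh_x=0$. By Eq.~\eqref{eq:h}, shifting the index of a term by one site costs at most $O(r^{-1/2})$ in norm. Using $1+s=(1-\nu)^{-1}$, we find
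\begin{align}\label{eq:step1}
\sum_xh_xB_x^{(1)}S\approx\sum_xh_xm_xS-(1-\nu)^{-2}v[h].
\end{align}

\emph{Step 2.} Fix $k\geq1$, and suppose that block $k$ starts at site $j$. Then $\xi_k-\xi_{k+1}$ equals $1$ for the pattern $\pa$ at $j$, equals $-1$ for the pattern $\pb$, and vanishes otherwise. Hence
\begin{align}\label{eq:tele}
\big(B_x^{(k)}-B_x^{(k+1)}\big)S=\sum_{j=x+k}^{x+2k}\Theta_ju_j.
\end{align}
Here $\Theta_j$ is $(1-p_{x-1})(\xi_0-s)$ times the indicator that block $k$ starts at $j$. It depends only on the spins $x-1,\ldots,j-1$, and we extend it by zero when these spins contain a pair. It obeys $|\Theta_j|\leq1$ and commutes with $T_j$. Therefore
\begin{align}
g\Theta_ju_j=(K-\varepsilon_j)\Theta_jw_j-g\phi,\qquad
\phi=\sum_{i\neq j}T_i\Theta_jw_j.
\end{align}
Both $\Theta_jw_j$ and $\phi$ are non-random and lie in the range of $P_j$. If the four sites of $T_i$ avoid the interval $[x-1,j+2]$, then $T_i$ commutes with $\Theta_j(\ket\pc\bra\pa)_j$ and its term in $\phi$ vanishes. Thus $\|\phi\|$ is bounded by a constant depending only on $k$.

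We have $\|GK\|\leq Cr^{-2}$ and $|\varepsilon_j|\leq2|\Delta|+4W$. Equation~\eqref{eq:pair} then gives $(\E\|G\Theta_ju_j\|^2)^{1/2}\leq C_k/r$. Combining this with Eq.~\eqref{eq:tele} and $\sum_x|h_x|=O(r^{1/2})$, we obtain, for every fixed integer $\ell\geq1$,
\begin{align}\label{eq:step2}
G\sum_xh_xB_x^{(1)}S\approx G\,\frac1\ell\sum_{k=1}^\ell\sum_xh_xB_x^{(k)}S.
\end{align}

\emph{Step 3.} In the limiting Markov chain, the functions $B_x^{(k)}$ are mutually orthogonal. For equal $x$ and $k\neq k'$, this follows from the independence of the $\xi_k$.

Now let $x<x'$. The product $B_x^{(k)}B_{x'}^{(k')}$ vanishes unless $p_{x-1}=p_{x'-1}=0$. In that case, $x'$ is the first site of some block $l\geq1$ counted from $x$. For given $l$, this event depends only on $\xi_0,\ldots,\xi_{l-1}$. On the event, the product equals
\begin{align}
(\xi_0-s)(\xi_k-s)(\xi_l-s)(\xi_{l+k'}-s).
\end{align}
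At least one of the indices $l$ and $l+k'$ differs from $k$. The corresponding factor has mean zero and is independent of the event and of the other factors. The expectation therefore vanishes.

Since $|B_x^{(k)}|\leq1$, orthogonality gives
\begin{align}
\lim_{L\to\infty}\Big\|\frac1\ell\sum_{k=1}^\ell\sum_xh_xB_x^{(k)}S\Big\|^2\leq\frac{\|h\|^2}{\ell}\leq\frac C\ell.
\end{align}
The left-hand side of Eq.~\eqref{eq:step2} does not depend on $\ell$, and $G$ is bounded. Hence that side is $\approx0$. Applying $G$ to Eq.~\eqref{eq:step1} proves the lemma.

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}
Let $\ket j=(-1)^j\sigma_j^+\ket{\mathcal S_0}$, so that $\ket{\mathcal S_1}=L^{-1/2}\sum_j\ket j$. Let $\tilde K$ be the Hamiltonian minus the energy of $\ket{\mathcal S_1}$. With $\eta=1/\tau$, define
\begin{align}
F=\frac{\eta^2}{\tilde K^2+\eta^2}=\int_{-\infty}^\infty\frac{dt}{2\tau}\,e^{-|t|/\tau}e^{-i\tilde Kt},
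\end{align}
and write $F_{jk}=\bra jF\ket k$. We have $0\leq F\leq1$. Since $F\ket{\mathcal S_1}=\ket{\mathcal S_1}$, we also have $\sum_kF_{jk}=1$.

Because $\ket{\mathcal S_0}$ is an eigenstate and $\bra{\mathcal S_0}\sigma_k^+=0$,
\begin{align}
|\bra je^{-i\tilde Kt}\ket k|=|\bra{\mathcal S_0}[\sigma_j^-(t),\sigma_k^+]\ket{\mathcal S_0}|.
\end{align}
It therefore suffices to find a site $j$ with $\sum_{k:|j-k|>r}\E|F_{jk}|\geq1/4$.

We first show that, for a constant $B$,
\begin{align}\label{eq:grad}
\E\,\|F^{1/2}(\ket j-\ket{j+1})\|^2\leq B\eta.
\end{align}
Note that $\|F^{1/2}\phi\|=\eta\|(\tilde K-i\eta)^{-1}\phi\|$. In case (b), the vector $\ket j-\ket{j+1}$ lies in the range of $R_j$, and the energy of $\ket{\mathcal S_1}$ does not depend on $a_j$. Lemma~\ref{lem:avg} gives $B=2\pi\rho$.

In case (a), $\tilde K=K$ in the sector $N=1$. For $n=1$, we have $\ket j-\ket{j+1}=\sqrt L\,u_j$, and $\sqrt L\,w_j$ and $\sqrt L\,\tilde w_j$ are unit vectors. We solve Eq.~\eqref{eq:id2} for $u_j$. The term $Kw_j$ is controlled by $\|F^{1/2}\tilde K\|\leq\eta$, and the other terms by Lemma~\ref{lem:avg}. For $\eta\leq1$, this proves Eq.~\eqref{eq:grad} with
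\begin{align}
\sqrt B=\frac1{|g|}\Big[1+(2|\Delta|+4W+2|g|)\sqrt{\frac{\pi}{8W}}\Big].
\end{align}

Let $\theta_j=\max(3r-|j|,0)$ and $\ket h=\sum_j\theta_j(\ket j-\ket{j+1})$. The coefficients $h_k=\langle k|h\rangle$ equal $1$ for $-3r<k\leq0$, equal $-1$ for $0<k\leq3r$, and vanish otherwise. Since $\sum_j\theta_j=9r^2$, Eq.~\eqref{eq:grad} gives $\E\|F^{1/2}\ket h\|^2\leq81Br^4\eta$. This is at most $r/4$ if $\tau\geq324Br^3$. We take $C=324B$ in case (b) and $C=\max(1,324B)$ in case (a).

Finally, let $I=\{-2r+1,\ldots,-r\}$ and $\ket I=\sum_{j\in I}\ket j$. The Cauchy--Schwarz inequality gives $\E|\bra IF\ket h|\leq r/2$. The sum rule gives
\begin{align}
\bra IF\ket h=r+\sum_{j\in I}\sum_kF_{jk}(h_k-1).
\end{align}
For $j\in I$, the factor $h_k-1$ vanishes when $|j-k|\leq r$ and is otherwise at most $2$ in modulus. Hence
\begin{align}
\sum_{j\in I}\ \sum_{k:\,|j-k|>r}\E|F_{jk}|\geq\frac r4.
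\end{align}
One of the $r$ sites in $I$ thus satisfies Eq.~\eqref{eq:general}.

\begin{thebibliography}{99}
\bibitem{Deutsch} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991).
\bibitem{Srednicki} M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994).
\bibitem{Basko} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. \textbf{321}, 1126 (2006).
\bibitem{Oganesyan} V. Oganesyan and D. A. Huse, Phys. Rev. B \textbf{75}, 155111 (2007).
\bibitem{Serbyn} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. \textbf{111}, 127201 (2013).
\bibitem{Huse} D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
\bibitem{Kim} I. H. Kim, A. Chandran, and D. A. Abanin, Local integrals of motion and the logarithmic lightcone in many-body localized systems, arXiv:1412.3073.
\bibitem{Moudgalya} S. Moudgalya, S. Rachel, B. A. Bernevig, and N. Regnault, Phys. Rev. B \textbf{98}, 235155 (2018).
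\bibitem{Turner} C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn, and Z. Papi\'c, Nat. Phys. \textbf{14}, 745 (2018).
\bibitem{IS} T. Iadecola and M. Schecter, Phys. Rev. B \textbf{101}, 024306 (2020).
\bibitem{Mark} D. K. Mark, C.-J. Lin, and O. I. Motrunich, Phys. Rev. B \textbf{101}, 195131 (2020).
\bibitem{ODea} N. O'Dea, L. Gioia, S. Moudgalya, and O. I. Motrunich, Locality forces equal energy spacing of quantum many-body scar towers, arXiv:2601.14206.
\bibitem{Omiya} K. Omiya, Any local Hamiltonian with ferromagnetic quantum many-body scars has a generalized Shiraishi-Mori form, arXiv:2601.11806.
\bibitem{Gotta} L. Gotta, S. Moudgalya, and L. Mazza, Phys. Rev. Lett. \textbf{131}, 190401 (2023).
\bibitem{Ren} J. Ren, Y.-P. Wang, and C. Fang, Phys. Rev. B \textbf{110}, 245101 (2024).
\bibitem{Morettini} G. Morettini, L. Capizzi, M. Fagotti, and L. Mazza, Transport in a system with a tower of quantum many-body scars, arXiv:2502.10387.
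\bibitem{IN} M. Iversen and A. E. B. Nielsen, Tower of quantum scars in a partially many-body localized system, arXiv:2301.01681.
\bibitem{Srivatsa} N. S. Srivatsa, H. Yarloo, R. Moessner, and A. E. B. Nielsen, Mobility edges through inverted quantum many-body scarring, arXiv:2208.01054.
\bibitem{Chen} Q. Chen and Z. Zhu, Inverting multiple quantum many-body scars via disorder, arXiv:2301.03405.
\bibitem{IBN} M. Iversen, J. H. Bardarson, and A. E. B. Nielsen, Tower of two-dimensional scar states in a localized system, arXiv:2308.12409.
\bibitem{Matsuda} H. Matsuda and K. Ishii, Prog. Theor. Phys. Suppl. \textbf{45}, 56 (1970).
\bibitem{BHO} C. Bernardin, F. Huveneers, and S. Olla, Commun. Math. Phys. \textbf{365}, 215 (2019).
\bibitem{Goncalves} P. Gon\c calves and M. Jara, J. Stat. Phys. \textbf{131}, 691 (2008).
\bibitem{Brox} T. Brox and H. Rost, Ann. Probab. \textbf{12}, 742 (1984).
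\bibitem{SimonWolff} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{CombesHislop} J.-M. Combes and P. D. Hislop, J. Funct. Anal. \textbf{124}, 149 (1994).
\end{thebibliography}
\end{document}
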